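# The exact cost of the input-restricted reduction for maximal induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Sagiv reduced the listing of maximal induced subgraphs with a hereditary, connected-hereditary or rooted-hereditary property to inputs that are one vertex away from having the property. Suppose this restricted problem takes total time K^a·poly(n), where K is the number of solutions. We show that the k-th solution of the general problem can then be produced with delay k^a·poly(n), preserving polynomial space. We prove unconditionally that no reduction using the restricted algorithm as a subroutine can lower the exponent. If circuit satisfiability needs time exponential in the number of inputs, some fixed property has polynomial delay on restricted inputs but not on general ones. For minimal transversals of rank-r hypergraphs we obtain delay k^{r−2}·poly(n) and a matching conditional lower bound, including the open case r = 3.

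## 1. Introduction

We consider three kinds of graph property P.

- P is *hereditary* if it is closed under induced subgraphs.
- P is *connected-hereditary* if its members are connected and it is closed under connected induced subgraphs.
- P is *rooted-hereditary* if its members are rooted and it is closed under induced subgraphs rooted at the same vertex. A digraph is rooted if every vertex is reachable from a designated root.

Properties are recognizable in polynomial time and, by convention, contain the empty graph.

The *general problem* is to list the maximal vertex sets of an n-vertex graph G that induce a member of P. These sets are the *solutions*, and K ≥ 1 is their number. The *restricted problem* is the same problem for inputs with G−v ∈ P for some vertex v.

The notation O\* hides factors polynomial in n. An algorithm has *delay O\*(k^a)* if the time between outputs k−1 and k is O\*(k^a), where the start and the termination count as outputs 0 and K+1. Its total time is then O\*(K^{a+1}). *Polynomial delay* is the case a = 0. A problem is *P-enumerable* if it can be solved in total time O\*(K). Algorithms run on a random-access machine and are deterministic unless stated otherwise.

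### Previous results

Suppose the restricted problem takes total time O\*(K^a).

- The reduction goes back to Lawler, Lenstra and Rinnooy Kan [1]. Cohen and Sagiv [2, Theorems 5.1 and 6.1] obtain total time O\*(K^{a+1}) for hereditary properties and O\*(K^{a+2}) for the other two kinds, storing all solutions. Their second bound assumes an algorithm for the restricted solutions containing a prescribed vertex. Such an algorithm also solves our restricted problem, since at most one solution avoids v.
- Cohen, Kimelfeld and Sagiv [3] obtain polynomial delay when a = 0. They also show that incremental polynomial time transfers from the restricted problem to the general one.
- Conte, Grossi, Marino and Versari [4] use reverse search, which gives total time O\*(K^{a+1}) with polynomial extra space. Their delay depends on the duration of a whole restricted call, which may be exponential. Brosse, Limouzy and Mary [5] extend polynomial-space search to further set systems.
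- Cao [6], extending Bioch and Ibaraki [7], shows that total and incremental polynomial time coincide for hereditary classes and their connected versions.

These results do not decide whether the extra factor K is necessary. In particular, they do not decide whether polynomial delay transfers from the restricted problem to the general one.

A basic example outside graphs is listing the maximal independent sets, equivalently the minimal transversals, of a hypergraph of rank r (all edges have size at most r). For fixed r this takes incremental polynomial time [8]. Building on Kobayashi, Kurita and Wasa [9], Mary [10] showed under the Strong Exponential Time Hypothesis (SETH) that total time O\*(K^c) requires c ≥ ⌊r/2⌋ for r ≥ 4. Polynomial delay for rank 3 is left open there.

### New results

Below, a and b are fixed integers and σ(n) ≥ 1 is nondecreasing.

**Theorem 1.** Let P be of any of the three kinds.

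(a) If the restricted problem can be solved in total time O\*(K^a) and space σ(n), with a ≥ 0, then the general problem can be solved with delay O\*(k^a) and space O\*(σ(n)).

(b) If the general problem can be solved in total time O\*(K^b) and space σ(n), with b ≥ 1, then it can be solved with delay O\*(k^{b−1}) and space O\*(σ(n)). In particular, it is P-enumerable if and only if it has polynomial delay.

The new point is that a bound on total time alone gives a bound on every delay, with no loss in the exponent and only a polynomial loss in space.

Call an algorithm *generic* if it accesses P only by running a recognizer and a restricted algorithm as subroutines. It may run them on any graphs, pause and resume them, and observe their outputs and running times. It pays for the steps they execute. The reductions in [1–4] and in Theorem 1(a) are generic.

**Theorem 2 (unconditional optimality).** For each kind and each a ≥ 1 there is a family of properties such that:

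- the properties have polynomial-time recognizers and polynomial-space restricted algorithms with delay O\*(k^{a−1}), with the same polynomials throughout the family;
- every generic algorithm for the family, even a randomized one with error probability 1/3, needs expected time K^{a+1}/n^{O(1)} on a sequence of instances with K = 2^{Ω(n)}.

To treat arbitrary algorithms, let γ_circ be the infimum of all γ such that satisfiability of circuits with N inputs and length L can be decided in time 2^{γN}L^{O(1)}. Define γ_cnf in the same way for CNF formulas of unrestricted width and length. Then 0 ≤ γ_cnf ≤ γ_circ ≤ 1.

**Theorem 3 (fixed properties).** For each kind:

(a) For every a ≥ 1 there is a property whose restricted problem has delay O\*(k^{a−1}), and for which every O\*(K^c)-time algorithm for the general problem has c ≥ (a+1)γ_circ.

(b) If γ_circ > 0, there is a property whose restricted problem has polynomial delay but whose general problem is not P-enumerable.

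**Theorem 4 (bounded rank).** For fixed r ≥ 2, the maximal independent sets of a rank-r hypergraph can be listed with delay O\*(k^{r−2}) and polynomial space. Every algorithm with total time O\*(K^c) has c ≥ (r−1)γ_cnf.

Thus the optimal exponent is exactly r−1 if γ_cnf = 1. Already γ_cnf > 1/2 excludes polynomial delay for rank 3, whose restricted problem has polynomial delay.

Section 3 of [2] notes that neither implication between P-enumerability and incremental polynomial time was known. For the problems studied there, Theorem 1(b) shows that the first implies the second. Theorems 1(a) and 3(b) show that the converse fails if γ_circ > 0.

**On the hypotheses.** Subexponential algorithms for fixed-width SAT were announced in October 2026 (see [11]), so we assume neither ETH nor SETH. To my knowledge those algorithms do not give γ_cnf < 1 or γ_circ < 1. For comparison, k-Clique can be written as a CNF with k⌈log₂ n⌉ variables and O(k²n²) clauses. Hence γ_circ = 0 would solve k-Clique in time n^{εk+O_ε(1)} for every ε > 0.

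## 2. The algorithm

We work with a family F of *feasible* subsets of an ordered set V of size n ≥ 1. We assume that ∅ ∈ F, that membership is decidable in polynomial time, and that two conditions hold. They are modelled on the commutable systems of [4].

**(A)** If X ⊊ Y are feasible, then X+e is feasible for some e ∈ Y∖X.

**(B)** If X, Y, Z and {e} are feasible, X∪Y ⊆ Z and e ∈ X∩Y, then X∪Y is feasible.

For each kind of property, F = {X : G[X] ∈ P} satisfies both conditions. This is immediate for hereditary properties. For the other kinds, a connected or rooted subset of Y can be grown to Y one vertex at a time. Also, a union of intersecting connected sets is connected, and a union of rooted sets is rooted.

For U ⊆ V, let Sol(U) be the family of maximal feasible subsets of U, and put K(U) = |Sol(U)|. Call U *restricted* if U−v is feasible for some v.

For feasible X ⊆ U, obtain comp(X,U) by repeatedly adding the least new element of U that preserves feasibility. By (A), comp(X,U) ∈ Sol(U), and membership in Sol(U) is decidable in polynomial time.

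**Lemma 5.** Consider the map R ↦ comp(R,V) from Sol(U) to Sol(V). Every T ∈ Sol(V) has at most n preimages, and they can be computed in polynomial time. In particular, K(U) ≤ nK(V).

*Proof.* If U contains no feasible singleton, then Sol(U) = {∅} by (A), and the claim is clear.

Otherwise every preimage R of T is nonempty, so by (A) it contains a feasible singleton {e}. Put R′ = comp({e}, T∩U). By (B), R∪R′ is a feasible subset of T∩U. Maximality of R and of R′ gives R = R∪R′ = R′. It therefore suffices to test the at most n sets comp({e}, T∩U). ∎

The next lemma is essentially known [4]. We include a proof using the canonical paths of [5].

**Lemma 6.** Suppose a subroutine lists Sol(U) in time ρ and space σ for every restricted U ⊆ V. Then Sol(V) can be listed in time O\*(K(V)ρ) and space σ + poly(n).

*Proof.* Put S₀ = comp(∅,V). For T ∈ Sol(V), let t₁,…,t_ℓ be the order in which comp(∅,T) adds the elements of T, and put T_i = {t₁,…,t_i}. Define solutions S_i ⊇ T_i inductively. If t_i ∈ S_{i−1}, put S_i = S_{i−1}. Otherwise put

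R_i = comp(T_i, S_{i−1}+t_i) and S_i = comp(R_i, V).

Then S_ℓ = T. Let j be least with S_j = T, and put key(T) = (t₁,…,t_j). For T ≠ S₀, put τ(T) = (S_{j−1}, t_j, R_j), and call S = S_{j−1} the *parent* of T. All of this takes polynomial time.

We claim that key(S) precedes key(T) lexicographically, with proper prefixes coming first. Let s₁,s₂,… be the order associated with S, and recall that S ⊇ T_{j−1}.

- Suppose s_i = t_i for all i < j. The constructions for S and T agree through step j−1, where they have reached S. So key(S) is a proper prefix of key(T).
- Otherwise let i < j be the first difference. Since t_i ∈ S and T_i is feasible, s_i < t_i. Then key(S) is either a proper prefix of key(T) or is smaller at position i.

The parent relation is therefore a tree on Sol(V) rooted at S₀.

To find the children of S, run the subroutine on S+v for each v ∉ S in order. For each output R, compute T = comp(R,V), and accept T if T ≠ S₀ and τ(T) = (S,v,R). Every child is accepted exactly once.

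Traverse the tree depth first, discarding the subroutine's state when descending. To return from T, compute τ(T) = (S,v,R), rerun the subroutine on S+v until it prints R, and continue from there. No stack is needed. Each solution accounts for at most n complete runs and one rerun, and each run prints at most ρ sets. ∎

We will repeatedly use a *time-out*. If an algorithm has total time at most pK^c, then running it for ph^c steps either produces its whole output or shows that K > h.

**Lemma 7.** Let b ≥ 1. Suppose an algorithm B lists Sol(U) in time O\*(K(U)^b) and space σ for every U ⊆ V. Then Sol(V) can be listed with delay O\*(k^{b−1}) and space O\*(σ).

*Proof.* The first step finds subinstances with a prescribed number of solutions, in the spirit of [6, 7]. The second is the geometric amortization of Capelli and Strozecki [12].

*Step 1: the first j solutions in time O\*(j^b).* A time-out decides whether K(U) ≥ h in time O\*(h^b). Run phases h = 2, 4, 8, …, choosing a set U_h in each.

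If K(V) < h, put U_h = V and make this the last phase. Otherwise start from U = V and delete single elements for as long as some deletion preserves K(U) ≥ h. This takes O(n²) tests. Call the result U_h.

In the second case K(U_h) ≥ 2, so U_h is not feasible. Each member of Sol(U_h) therefore omits some u ∈ U_h and belongs to Sol(U_h−u). Hence

h ≤ K(U_h) ≤ Σ_{u∈U_h} K(U_h−u) < nh.

In either case, store U_h and run B on it. For each output R, compute T = comp(R,V). Print T exactly when both of the following hold:

- R is the lexicographically first preimage of T in Sol(U_h);
- T has no preimage in Sol(U_{h′}) for any earlier phase h′.

Lemma 5 makes these tests polynomial. The last phase uses V itself, so every solution is printed exactly once. There are at most n+1 phases, so the space is σ + poly(n).

The phases up to h take time O\*(h^b). At their end, either the algorithm has finished or, by Lemma 5, it has printed at least h/n solutions. Call this algorithm E. For some polynomial q = q(n), it prints its j-th solution by time qj^b, for every j ≤ K(V).

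*Step 2: regular delays.* Cut the run of E after each output and at the times q·1^b, q·2^b, …. Call the resulting pieces *moves*. Output j occurs within the first 2j moves. Move number t lies in an interval between times q(i−1)^b and qi^b with i ≤ t, so it has at most qbt^{b−1} steps.

Maintain copies E₀,…,E_n of E. Copy E_i *owns* the outputs numbered 2^i,…,2^{i+1}−1, and its other outputs are discarded. In a *round*, visit the copies in the order E_n,…,E₀ and advance each by four moves, or until it halts. As soon as a copy produces an output it owns, print that output and end the round. Stop after a round that prints nothing.

We show by induction on i that all outputs owned by E_i are printed. We may assume K(V) ≥ 2^i. By induction, the copies of smaller index print in 2^i−1 rounds. In each of those rounds, and in the final round, E_i makes four moves unless it halts. So E_i halts or makes at least 4·2^i moves. In both cases it produces all the outputs it owns.

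By the end of round k, each copy has made at most 4k moves. That round therefore simulates at most 4(n+1)qb(4k)^{b−1} steps. The n+1 copies use space O\*(σ). ∎

**Proof of Theorem 1.** Part (b) is Lemma 7. For (a), fix U ⊆ V. By Lemma 5, every restricted subset of U has at most nK(U) solutions. Lemma 6 then lists Sol(U) in time O\*(K(U)^{a+1}). Apply Lemma 7 with b = a+1. ∎

The proof applies to every set system satisfying (A) and (B), including the independent sets of a hypergraph.

## 3. Properties for which the extra factor is necessary

As in [1], we hide witnesses among uninformative solutions. Here we must also keep every restricted input easy, including graphs unrelated to the intended hard instances.

Fix a ≥ 1 and one of the three kinds. Call a graph *admissible* if it is arbitrary, connected or rooted, according to the kind. The empty graph is admissible. Notions that do not mention arcs refer to the underlying simple graph. All properties constructed are closed under isomorphism, and for the first two kinds simple undirected graphs suffice.

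### 3.1 Construction

*Types* are the numbers 0,…,a, with addition modulo a+1. Put g(0) = (4,5) and g(1) = (5,4).

Let w = w₁…w_ℓ be a nonempty binary word. The *necklace* of type i and word w is a chordless cycle with one pendant leaf at certain vertices. The gaps between consecutive attachment points, in cyclic order, are

7, …, 7 (i+1 times), 6, g(w₁), …, g(w_ℓ).

The 7s and the 6 fix a starting point and a direction, so a necklace determines its type and word. No necklace is a proper induced subgraph of another. Indeed, the smaller one would have the same cycle, and omitting a leaf creates a gap of at least 8.

Let ν_i(G) be the number of vertex sets of G that induce a necklace of type i. Call G *light* if it has treewidth at most 3 and, for some type i,

ν_i(G) = 0 and ν_{i+1}(G) ≤ 1.

We call such an i a *witness*. Induced subgraphs of light graphs are light.

A *configuration* is defined according to the kind.

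- Hereditary: a disjoint union of a+1 necklaces, one of each type.
- Connected-hereditary: such a union together with an *apex* adjacent to all other vertices.
- Rooted-hereditary: the same, where the apex is the root and has an arc to every other vertex.

Its *label* is the tuple of its a+1 words. For a set Λ of labels, define

**P_Λ = {admissible light graphs} ∪ {configurations with label in Λ}.**

Configurations with label in Λ are *accepted*. We identify vertex sets with the subgraphs they induce.

We use the following theorem [13, 14]. For a fixed monadic second-order (MSO) formula φ(X), the vertex sets satisfying φ can be counted in polynomial time on relational structures of bounded treewidth. By adding unary predicates that force vertices into or out of X, one can also compute the j-th such set in lexicographic order in polynomial time.

Being a necklace of type i is MSO-definable: a directed starting edge orders the cycle, and the attachment pattern must belong to a fixed regular language. Treewidth at most 3 is MSO-definable through its finitely many excluded minors. Connectivity and rootedness are MSO-definable too. Hence so are "X is light", "X is a configuration" and "X is a maximal admissible light set".

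**Lemma 8.** P_Λ is a property of the chosen kind. It is recognizable in polynomial time with at most one query to Λ. In any graph, every accepted configuration is a solution.

*Proof.* Let T be a configuration. It has treewidth at most 3. A necklace is connected and has no universal vertex, so T contains exactly one necklace of each type. Thus T is not light. If u lies in its type-i necklace, then T−u is admissible and light, with witness i.

Deleting only the apex, when there is one, gives an inadmissible graph. Consequently:

(∗) Every proper admissible subset of T lies in an admissible light set of the form T−u.

This proves the required closure. It also shows that T is not properly contained in another configuration. Since T is not contained in a light set either, it is a solution if it is accepted. For recognition, test the treewidth, evaluate the MSO formulas, and query the label if necessary. ∎

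### 3.2 Restricted inputs are easy

Let 𝒞 be the class of induced subgraphs of restricted inputs for P_Λ. Its members have treewidth at most 4.

**Lemma 9.** Let G have n ≥ 1 vertices and K solutions for P_Λ.

1. G has at most nK maximal admissible light sets.
2. For each type i, at most K necklaces of type i occur in configurations of G, accepted or not.
3. If G ∈ 𝒞, then G has at most 2nK^a configurations.

*Proof.* (1) Extend a maximal admissible light set X to a solution S. If S is light, then X = S. Otherwise S is a configuration, and (∗) gives X = S−u for some u.

(2) Let Q be the type-i necklace of a configuration T. Delete from T a vertex of its type-(i−1) necklace, and extend the resulting member of P_Λ to a solution S. We claim that Q is the only type-i necklace in S.

This is clear if S is a configuration. If S is light, its witness must be i−1, because S contains necklaces of all other types. Then ν_i(S) ≤ 1, which proves the claim. Different necklaces Q therefore give different solutions.

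(3) Let G be an induced subgraph of G′, where G′−v ∈ P_Λ.

Suppose G′−v is light with witness i. In every configuration of G, the type-i necklace contains v. The type-(i+1) necklace therefore avoids v, so it is the unique necklace of that type in G′−v.

Suppose instead that G′−v is a configuration. In every configuration of G, the necklace of type 0 or the one of type 1 avoids v. It then equals the necklace of that type in G′−v.

In both cases, every configuration of G contains one of at most two fixed necklaces. By (2), there are at most K choices for each of the other a necklaces. There are at most n choices for an apex. ∎

**Lemma 10.** With oracle access to Λ, the restricted problem for P_Λ can be solved with delay O\*(k^{a−1}) and polynomial space. The program and its bounds do not depend on Λ.

*Proof.* Given G ∈ 𝒞, use the MSO theorem to list its maximal admissible light sets and its configurations. These two lists are disjoint and together contain every solution. Print the members that are solutions.

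By Lemma 9, this takes time O\*(K^a) and polynomial space. The class 𝒞 is closed under induced subgraphs, so Lemma 7 applies with b = a. Its proof is unchanged in the presence of an oracle. ∎

### 3.3 Hard inputs

Let x be a binary word and let m ≥ 1. Form the *block* B_i from the type-i necklace with word x0^m as follows. Each of the last m letters occupies a cycle segment of length 9, with a leaf at offset 4. Add a second leaf at offset 5. Call these two leaves an *optional pair*, and call the vertices outside the m optional pairs *mandatory*.

Let G(x,m) be the disjoint union of B₀,…,B_a, with an apex added as in a configuration if the kind requires one. It has treewidth at most 3 and n = O(|x|+m) vertices.

**Lemma 11.** The configurations of G(x,m) correspond bijectively to the labels (xy₀,…,xy_a) with y_i ∈ {0,1}^m. For every Λ, the number of light solutions is at most

K₀ = (a+1)n(n+2^m).

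*Proof.* A necklace in G(x,m) avoids the apex, lies in one block, and contains that block's cycle. It uses exactly one leaf of each optional pair, since using both gives a gap of 1 and using neither gives a gap of at least 9. Every choice of one leaf per pair, together with all mandatory vertices, is a necklace. No proper subset of a necklace is a necklace. So B_i contains exactly 2^m necklaces, which have type i and words xy for y ∈ {0,1}^m. This proves the first claim.

It also shows that a maximal necklace-free subset of a block omits exactly one mandatory vertex or exactly one optional pair. There are at most n such subsets. A subset of a block containing exactly one necklace is that necklace.

Now let S be a light solution with witness i. By maximality:

- S contains the apex, if there is one, and all blocks other than B_i and B_{i+1};
- S∩B_i is a maximal necklace-free subset of B_i;
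- S∩B_{i+1} is a necklace or a maximal necklace-free subset of B_{i+1}.

There are thus at most n(n+2^m) possibilities for each i. ∎

**Proof of Theorem 2.** Take the properties P_Λ with |Λ| ≤ 1 and the subroutines of Lemmas 8 and 10. A query to Λ is a comparison with a stored tuple. Pad it to take a polynomial time that depends only on the length of the query. A generic algorithm then learns about Λ only through the answers to queries, and each query costs it at least one step.

Run the algorithm on G(x,m) with x empty and Λ = ∅. Let λ be any of the 2^{(a+1)m} labels in Lemma 11. With the same random choices, the runs for Λ = ∅ and Λ = {λ} agree until λ is queried. Their correct outputs differ, by Lemma 8. Both runs are correct with probability at least 2/3, so the run for Λ = ∅ queries λ with probability at least 1/3.

Summing over λ, the expected time is at least 2^{(a+1)m}/3. Lemmas 9(2) and 11 give 2^m ≤ K ≤ K₀, and n = O(m). The theorem follows. ∎

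**Proof of Theorem 3.** Fix a prefix-free encoding of circuits. Let Λ consist of the tuples (xy₀,…,xy_a) such that x encodes a circuit C with (a+1)m inputs, each y_i has length m, and C(y₀…y_a) = 1. Write P_a for P_Λ. It is recognizable in polynomial time, and Lemma 10 gives restricted delay O\*(k^{a−1}).

Given a circuit with N ≥ 1 inputs, put m = ⌈N/(a+1)⌉. Pad it to (a+1)m inputs, requiring the new inputs to be zero, and let x encode the result. The solutions of G(x,m) consist of at most K₀ = O\*(2^{N/(a+1)}) light sets and one configuration for each satisfying assignment.

(a) Run an O\*(K^c)-time algorithm with a time-out for K₀ solutions. The circuit is satisfiable exactly when the run times out or prints a configuration. Hence γ_circ ≤ c/(a+1).

(b) We use a speed-up argument, as Capelli and Strozecki [15] did to separate enumeration classes under ETH. Consider this statement:

> List(a): the satisfying assignments of a circuit with N inputs and length L can be listed in time (2^{N/a} + s)L^{O(1)}, where s is their number.

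List(1) holds by exhaustive search. By a time-out, List(a) implies γ_circ ≤ 1/a. Since γ_circ > 0, there is an a such that List(a) holds and List(a+1) fails.

The general problem for P_a is not P-enumerable, since otherwise the graphs G(x,m) would establish List(a+1).

For the restricted problem, let G ∈ 𝒞. Compute its number M of configurations, which is at most 2nK^a. The j-th configuration can be computed and tested for acceptance in polynomial time. So we can construct in polynomial time a circuit with ⌈log₂(M+2)⌉ inputs that accepts j exactly when 1 ≤ j ≤ M and configuration j is accepted.

This circuit has at most K satisfying assignments, by Lemma 8. List(a) therefore produces all accepted configurations in time

O\*((M+2)^{1/a} + K) = O\*(K).

The light solutions are listed in time O\*(K) as in Lemma 10. Thus all graphs in 𝒞 are handled in total time O\*(K), and Lemma 7 gives polynomial delay. ∎

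## 4. Hypergraphs of bounded rank

We prove Theorem 4. Edges are nonempty, and a set is independent if it contains no edge.

### Upper bound

Rank 1 has a single solution, found in polynomial time. Assume inductively that rank r−1 takes total time O\*(K^{r−2}) and polynomial space.

Let U−v be independent in a hypergraph of rank r, with v ∈ U. Every edge inside U contains v. If {v} is an edge, then U−v is the only solution in U. Otherwise the solutions are:

- U−v, if U is not independent;
- the sets I+v, where I is a maximal independent set of the hypergraph on U−v with edges e−v, for edges e ⊆ U.

The latter hypergraph has rank r−1. So the restricted problem takes time O\*(K^{r−2}) and polynomial space. Theorem 1(a), in its set-system form, gives delay O\*(k^{r−2}) and polynomial space. The total time is O\*(K^{r−1}), which completes the induction.

For r = 3, the same description reduces the restricted problem to rank 2, so it has polynomial delay.

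### Lower bound

Labelling partial assignments by low-degree polynomials is an idea of [9], also used in [10]. There, each uninformative solution uses one evaluation point common to all blocks of variables. We let each block choose its own point. For polynomials of degree less than t, this lowers the rank from 2t to t+1. A larger field makes the additional choices negligible.

Put t = r−1 and fix ε ∈ (0,1] with 1/ε an integer. Let φ be a CNF with N ≥ 1 variables and M ≥ 1 clauses. Set

h = ⌈ε⁻¹ log₂(N+M)⌉, q = 2^h, ℓ = ⌈N/(th)⌉.

After adding dummy variables, split the variables into ℓ blocks of size th. Identify the assignments to a block with the q^t polynomials of degree less than t over the field 𝔽_q. The vertex set V consists of the pairs (i,f), where i is a block and f is such a polynomial. Its size ℓq^t is polynomial in N+M.

Define subsets A₁,…,A_d of V, called *guards*:

- for each block, the set of all its vertices;
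- for each clause, the set of vertices whose partial assignment satisfies it.

We have d = ℓ+M ≤ N+M ≤ q^ε ≤ q. Choose distinct points α₁,…,α_d ∈ 𝔽_q.

Call X ⊆ V *good* if every block i satisfies at least one of the following:

1. X has at most one vertex in block i.
2. For some j, X∩A_j = ∅ and all f with (i,f) ∈ X take the same value at α_j.

Subsets of good sets are good.

**Claim 1.** Every set that is not good has a subset of size at most r that is not good.

*Proof.* Suppose X fails at block i. Choose distinct vertices (i,f) and (i,g) of X. The polynomials f and g agree at no more than t−1 of the points α_j.

Condition 2 fails for each such j. So X contains a vertex of A_j, or a vertex (i,f′) with f′(α_j) ≠ f(α_j). Choose one such vertex for each of these j.

We have chosen at most 2+(t−1) = r vertices. At block i they violate condition 1, and they violate condition 2 for every j. ∎

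Let H have as edges the sets of size at most r that are not good. It has rank r and can be constructed in polynomial time. By Claim 1, its independent sets are exactly the good sets.

A good set meeting every guard has exactly one vertex in each block, and these vertices form a satisfying assignment. Conversely, a satisfying assignment gives a good set meeting every guard. Hence φ is satisfiable exactly when some maximal good set meets every guard.

**Claim 2.** At most (dq)^ℓ maximal good sets miss a guard.

*Proof.* Let X be such a set. For each block i, choose j_i and c_i ∈ 𝔽_q such that X∩A_{j_i} = ∅ and f(α_{j_i}) = c_i for all (i,f) ∈ X. If X has at least two vertices in the block, condition 2 provides this choice. Otherwise any missed guard will do. Put

Y = {(i,f) : f(α_{j_i}) = c_i} ∖ (A_{j₁} ∪ … ∪ A_{j_ℓ}).

Then X ⊆ Y, and Y satisfies condition 2 in every block. Maximality gives X = Y. So X is determined by the ℓ pairs (j_i,c_i). ∎

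Since d ≤ q^ε and hℓ ≤ N/t + h,

(dq)^ℓ ≤ 2^{(1+ε)hℓ} ≤ q²·2^{(1+ε)N/t}.

Run an O\*(K^c)-time listing algorithm on H, with a time-out for (dq)^ℓ solutions. The formula is satisfiable exactly when the run times out or prints a set meeting every guard. This decides φ in time 2^{c(1+ε)N/t}L^{O(1)}, where L is its length.

Thus γ_cnf ≤ c(1+ε)/t. Letting ε tend to zero gives c ≥ (r−1)γ_cnf, which proves Theorem 4. ∎

## 5. What remains open

Separations for a fixed property need some hypothesis: if P = NP, backtracking gives polynomial delay for every problem considered here. I do not know whether P ≠ NP suffices for Theorem 3(b). The graph properties of Section 3 are artificial, and the natural example of Section 4 concerns hypergraphs. Our results do not decide whether the same separation holds for triangle-free graphs.
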